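\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\E{\mathbb{E}}
\newcommand\Zh{\widehat{\mathbb{Z}}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Ramsey families with a common slope]{Polynomial Ramsey families with a common slope, and consecutive integers modulo perfect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite family of integer polynomials is \emph{Ramsey} if, for every finite colouring of the natural numbers, its members take values of a single colour at arbitrarily large arguments. We consider families of the form
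$$ xA(y)+P_1(y),\ \dots,\ xA(y)+P_m(y). $$
Our main result classifies the Ramsey families of this form with two members, in all degrees: the only obstructions are $p$-adic, and we determine them explicitly. The same criterion holds for any number of members when $A$ has no repeated zero and the differences $P_i-P_j$ have at most one common zero. In particular $\{xy^k,(x+1)y^k\}$ is Ramsey for every $k$. We deduce that any finite colouring that is invariant under multiplication by $k$-th powers gives $n$ and $n+1$ the same colour for a positive proportion of all $n$. The main tool is a Kakeya-type compression of polynomial configurations, which lets the Chinese remainder theorem impose more divisibility conditions than a colouring can evade.
\end{abstract}

\maketitle

\section{Introduction}

Call a finite family $\{F_1,\dots,F_m\}$ of polynomials with integer coefficients \emph{Ramsey} if, for every finite colouring of $\N$ and every $Y$, the variables can be given integer values greater than $Y$ at which $F_1,\dots,F_m$ are natural numbers of the same colour. The following problem is stated by Moreira \cite{moreira}.

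\begin{problem}[Classification of Ramsey families]\label{prob}
Find necessary and sufficient conditions for a family of polynomials to be Ramsey.
\end{problem}

Linear families are the subject of Rado's theory \cite{rado}. The non-linear examples include the polynomial progressions of Bergelson and Leibman \cite{bl}, the family $\{x,x+y,xy\}$ \cite{moreira}, and the finite sums and products of Hindman's conjecture, a proof of which is given in the recent preprint \cite{openai}. No general criterion is known, even for two polynomials in two variables.

This paper concerns families that are linear in one of their two variables, with a common slope:
\begin{equation}\label{family}
F_i(x,y) = xA(y)+P_i(y), \qquad 1 \leq i \leq m.
\end{equation}
Here and throughout, $m \geq 2$, the polynomials $P_1,\dots,P_m \in \Z[y]$ are distinct, and $A \in \Z[y]$ has positive leading coefficient. Thus we look for a monochromatic polynomial progression $u+P_1(y),\dots,u+P_m(y)$ whose base point $u$ is a multiple of $A(y)$.

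We know of two cases in which such families have been classified. The first is $A=1$. Then \eqref{family} is Ramsey precisely when the differences $P_i-P_j$ have a common zero in $\Z_p$ for every prime $p$. For $m=2$ this is due to Kamae and Mend\`es France \cite{kmf}, following Furstenberg \cite{furst} and S\'ark\"ozy \cite{sark}, and for general $m$ to Bergelson, Leibman, and Lesigne \cite{bll}. The second is the family $\{(ax+b)y,(ax+d)y\}$, which is Ramsey precisely when $a$ divides $\operatorname{lcm}(b,d)$. This is the linear case of the multiplicative recurrence problem of Donoso, Le, Moreira, and Sun \cite{dlms}; see Leung and T\'afula \cite{lt}, and also \cite{km}, \cite{cmt}. Its basic instance $\{xy,(x+1)y\}$ follows from Heath-Brown's construction \cite{hb} of large sets in which any two elements are divisible by their difference.

A new difficulty appears once $A$ has degree two or more. The sum of the reciprocals of the values of $A$ then converges, so the integers $F_i(x,y)$ with $y>Y$ lie in a set whose upper density tends to zero as $Y \to \infty$. Consequently there is no density theorem from which to deduce the Ramsey property. Nor is an analogue of Heath-Brown's sets available: for $\{xy^k,(x+1)y^k\}$ one would need large sets of integers all of whose differences are $k$-th powers.

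Nevertheless, the answer turns out to be local. It is expressed by the following notion.

\begin{definition}[Focus]\label{focus}
Let $(x_0,y_0)$ be a point of $\Z^2$ or of $\Z_p^2$. Let $a$ be the order of vanishing of $A$ at $y_0$, and let $a_i \in \{1,2,\dots,\infty\}$ be the order of vanishing of $F_i(x_0,y)-F_i(x_0,y_0)$ at $y=y_0$. We call $(x_0,y_0)$ a \emph{focus} of the family \eqref{family} if
\begin{itemize}
\item[(F1)] $F_1(x_0,y_0)=\dots=F_m(x_0,y_0)$;
\item[(F2)] $a_i>a$ for all $i$, with at most one exception;
\item[(F3)] either $m=2$, or $a_i \geq a$ for all $i$.
\end{itemize}
\end{definition}

Conditions (F2) and (F3) hold automatically when $A(y_0) \neq 0$. Our main theorem settles Problem \ref{prob} for all pairs with a common slope, and for a class of longer families.

\begin{theorem}\label{main}
If the family \eqref{family} is Ramsey, then it has a focus in $\Z_p^2$ for every prime $p$. The converse holds in each of the following cases:
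\begin{itemize}
\item[(i)] $m=2$;
\item[(ii)] $A$ has no repeated complex zero, and the differences $P_i-P_j$ have at most one common complex zero.
\end{itemize}
In these two cases a family with a focus in every $\Z_p^2$ has the following stronger property.
\begin{itemize}
\item[$(*)$] For all $r$ and $Y$ there are a finite set $\mathcal Y$ of integers greater than $Y$ and a number $\delta>0$ such that, for every $r$-colouring of $\N$, the set of $x \in \N$ for which $F_1(x,y),\dots,F_m(x,y)$ are natural numbers of one colour for some $y \in \mathcal Y$ has lower density at least $\delta$.
\end{itemize}
\end{theorem}

For example, if $P$ is non-constant with positive leading coefficient, then $\{xP(y),(x+1)P(y)\}$ is Ramsey if and only if $P$ has a zero in every $\Z_p$. So in the colouring form of the Furstenberg--S\'ark\"ozy theorem one may always demand that the difference $P(y)$ divide both numbers. The families
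$$ \{xy^2,\ xy^2+y\} \quad\text{and}\quad \{xy,\ xy+y,\ xy+y^2\} $$
are Ramsey, whereas
$$ \{xy^2+y,\ xy^2+y+y^2\} \quad\text{and}\quad \{xy,\ xy+y,\ xy+y^2,\ xy+y+y^2\} $$
are not.

The pair $\{xy^k,(x+h)y^k\}$ has the focus $(0,0)$. Applying $(*)$ to it gives the following.

\begin{corollary}[Consecutive integers modulo $k$-th powers]\label{cor}
Let $k,h \in \N$, and let $\chi$ be a finite colouring of $\N$ with $\chi(nd^k)=\chi(n)$ for all $n,d \in \N$. Then the set of $n$ with $\chi(n)=\chi(n+h)$ has positive lower density.
\end{corollary}

When $\chi$ is a completely multiplicative function taking values in the $k$-th roots of unity, this follows from Heath-Brown's construction; Hildebrand \cite{hild} showed for $h=1$ that the common value can even be taken to be $1$. Those arguments need to know how $\chi$ responds to multiplication by an arbitrary integer. Corollary \ref{cor} does not, and so it applies to any finite-valued invariant of a Kummer extension or of a twist. For instance, for each modulus $q$, the class numbers of $\Q(\sqrt{-n})$ and $\Q(\sqrt{-n-1})$ are congruent modulo $q$ for a positive proportion of $n$. The same is true of $\Q(\sqrt[3]{n})$ and $\Q(\sqrt[3]{n+1})$.

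The proof of Theorem \ref{main} is divided as follows.
\begin{itemize}
\item The necessity of the local condition is proved in Section \ref{nec-sec}, by colouring integers according to $p$-adic valuations and digits.
\item In Section \ref{comp-sec} we show that it suffices to solve a model problem in a polynomial ring, where divisibility by $A(y)$ is weakened to a congruence condition of finite index. This is the heart of the paper.
\item Case (ii) with $m \geq 3$ follows by solving the model problem with the polynomial van der Waerden theorem; see Section \ref{vdw-sec}.
\item Case (i) follows by solving the model problem with spectral measures and $p$-adic analogues of Heath-Brown's sets; see Section \ref{pair-sec}.
\end{itemize}

\begin{remark}
We do not solve Problem \ref{prob} in general. Even for \eqref{family}, we do not know whether the local condition is always sufficient when $m \geq 3$. One further case is covered by Proposition \ref{intfocus}.
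\end{remark}

\begin{remark}
Corollary \ref{cor} cannot be extended to three consecutive integers when $k$ is even, as one sees by colouring $n$ with its last non-zero ternary digit. For odd $k$ our method does not decide the matter, since $\{xy^k,(x+1)y^k,(x+2)y^k\}$ has no focus.
\end{remark}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$ and $e(\theta)=e^{2\pi i\theta}$. The letter $p$ always denotes a prime, $v_p$ is the valuation on the $p$-adic integers $\Z_p$, and $\Zh=\prod_p \Z_p$. The symbols $X \ll Z$ and $X=O(Z)$ mean that $|X| \leq CZ$, where $C$ may depend on the family \eqref{family} but, unless we say otherwise, on nothing else.

For a finite non-empty set $S$ we let $\E_{n \in S}$ denote the average over $S$. If $S \subset \N$ is infinite, the same symbol denotes the limit of the averages over its initial segments. If $V$ is an abelian group, $V[j]$ is the group of polynomials in $j$ with coefficients in $V$; these can be evaluated at integers.

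We use the compactness principle for colourings: if every $r$-colouring of a set makes some member of a given collection of finite subsets monochromatic, then a finite subcollection has the same property.

\section{From Ramsey families to foci}\label{nec-sec}

Here we prove the first assertion of Theorem \ref{main}. Suppose that there is no focus in $\Z_p^2$, and write $v=v_p$. For each $(x_0,y_0) \in \Z_p^2$ we shall find a neighbourhood, and a finite colouring of $\Z_p$, such that the $F_i(x,y)$ are never monochromatic for $(x,y)$ in the neighbourhood with $y \neq y_0$. Finitely many of these neighbourhoods cover $\Z_p^2$. The product of the corresponding colourings, restricted to $\N$, then admits monochromatic values for only finitely many $y$, so the family is not Ramsey.

If (F1) fails, colour by residue modulo a large power of $p$. We may therefore assume that the $F_i(x_0,y_0)$ have a common value $u_0$. Put $\sigma=v(y-y_0)$, which is large on a small neighbourhood. For $i \neq j$ the polynomial $F_i-F_j=P_i-P_j$ is non-zero, so for large $\sigma$ we have
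\begin{equation}\label{diffval}
v(F_i-F_j)=n_{ij}\sigma+n'_{ij}
\end{equation}
with constants $n_{ij},n'_{ij}$. Also
$$ F_i(x,y)-u_0=(F_i(x_0,y)-u_0)+(x-x_0)A(y), $$
and the last term has valuation at least $a\sigma+v(x-x_0)$. Hence, on a small neighbourhood,
\begin{equation}\label{val}
\begin{aligned}
v(F_i-u_0)&=a_i\sigma+a'_i && \text{if } a_i \leq a,\\
v(F_i-u_0)&\geq a\sigma && \text{if } a_i>a,
\end{aligned}
\end{equation}
for constants $a'_i$. In the colourings below, points to which the rule does not apply are coloured arbitrarily.

Suppose that (F2) fails, say with $a_1,a_2 \leq a$. Form a graph on $\Z$ by joining $a_1\sigma+a'_1$ to $a_2\sigma+a'_2$ for each $\sigma$ at which these are different. Its maximum degree is at most two, so it has a proper $3$-colouring. Give $u \in \Z_p$ two colours. The first is the colour of $v(u-u_0)$ in this graph. The second is the $p$-adic digit of $u$ in position $n_{12}\sigma+n'_{12}$, where $\sigma$ is the solution of $v(u-u_0)=a_1\sigma+a'_1$. If $F_1-u_0$ and $F_2-u_0$ have different valuations, the first colour separates $F_1$ from $F_2$. If they have the same valuation, the second does, by \eqref{diffval}.

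Finally, suppose that (F2) holds and (F3) fails, say with $a_1<a$ and $a_2,a_3>a$. By \eqref{diffval} and \eqref{val}, for at least one $i \in \{2,3\}$ we have
$$ a\sigma \leq v(F_i-u_0) \leq n_{23}\sigma+n'_{23}. $$
For large $\sigma$ the ratio $v(F_i-u_0)/v(F_1-u_0)$ thus lies in $[\rho,\rho^L]$, for some fixed $\rho>1$ and $L \in \N$. Colouring $u$ by $\lfloor \log_\rho v(u-u_0)\rfloor$ modulo $L+1$ separates $F_i$ from $F_1$. This completes the proof of necessity.

\section{The compression argument}\label{comp-sec}

We now set up the model problem. Let $\tau=(\tau_p)_p \in \Zh^n$. A pair $(u,y)$ of elements of $\Z[t_1,\dots,t_n]$ is \emph{$\tau$-admissible} if
$$ y=c_0+c_1t_1+\dots+c_nt_n \quad\text{with}\quad c_1+\dots+c_n>0, $$
and there is $g \in \N$ such that
\begin{equation}\label{adm}
v_p(u(\tau_p)) \geq v_p(A(y(\tau_p)))=v_p(g) \quad \text{for all } p.
\end{equation}
We do not require $A(y)$ to divide $u$ as a polynomial. The \emph{configuration} of $(u,y)$ is the set $\{u+P_1(y),\dots,u+P_m(y)\}$.

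\begin{proposition}[Transference]\label{transfer}
Suppose that for each $r$ there are $n$ and $\tau \in \Zh^n$ such that every $r$-colouring of $\Z[t_1,\dots,t_n]$ makes the configuration of some $\tau$-admissible pair monochromatic. Then $(*)$ holds.
\end{proposition}

We shall place many specialisations of a finite part of the polynomial ring inside one small set of integers. The Chinese remainder theorem lets us turn one admissible pair from each specialisation into a true instance of \eqref{family}. We choose these pairs at random, and the small set has too few colourings for any of them to avoid all our choices. The principle that a sequence with few bits of information cannot be adapted to many independent residues also underlies the entropy decrement argument of Tao \cite{tao}; here a union bound will be enough.

The small set is supplied by the following lemma. For linear polynomials this is a familiar construction of arithmetic Kakeya sets, whose combination with the Chinese remainder theorem occurs in work of Erd\H{o}s and Selfridge and of Ruzsa; see \cite{gr}. A related construction for the squares is in \cite{en}. Our induction is modelled on Bergelson's PET induction \cite{pet} and on Walters' proof \cite{walters} of the polynomial van der Waerden theorem.

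\begin{lemma}[Compression]\label{compress}
Let $V$ be an abelian group, let $\mathcal R \subset V[j]$ be finite, and let $\eps>0$. Then there are a finite non-empty set $J \subset \N$ and a function $\alpha\colon J \to V$ such that
$$ |\{\alpha(j)+R(j): j \in J\}| \leq \eps|J| \quad \text{for every } R \in \mathcal R. $$
\end{lemma}

\begin{proof}
Suppose that all members of $\mathcal R$ have degree at most $k$. We induct first on $k$, and then on the number of distinct coefficients of $j^k$ among the members of $\mathcal R$, proving the claim for all $V$ at once. If $k=0$ or $\mathcal R$ is empty, take $\alpha=0$ and $J$ large.

Otherwise, subtract a common polynomial from all members of $\mathcal R$ so that one of the coefficients of $j^k$ vanishes; this change can be absorbed into $\alpha$. Let $\mathcal R_0$ consist of the members of degree less than $k$, and $\mathcal R_1$ of the rest. Let $V'$ be the group of polynomials in $V[s]$ of degree less than $k$. For $R \in \mathcal R_0$ we view $R(s+h)$ as an element of $V'[h]$ of degree less than $k$. By induction there are a finite non-empty $H \subset \N$ and polynomials $\beta_h \in V'$ such that
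\begin{equation}\label{inner}
|\{\beta_h(s)+R(s+h): h \in H\}| \leq \eps|H| \quad \text{for } R \in \mathcal R_0,
\end{equation}
where we are counting elements of $V'$.

Fix an integer $M>\max H$, and consider the polynomials
$$ \beta_h(Mi)+R(Mi+h) \in V[i], \qquad h \in H,\ R \in \mathcal R_1. $$
Their coefficients of $i^k$ are $M^k$ times the leading coefficients in $\mathcal R_1$, so fewer values occur than before. By induction there are a finite non-empty $I \subset \N$ and $\gamma\colon I \to V$ with
\begin{equation}\label{outer}
|\{\gamma(i)+\beta_h(Mi)+R(Mi+h): i \in I\}| \leq \eps|I|
\end{equation}
for all $h \in H$ and $R \in \mathcal R_1$. Set $J=\{Mi+h: i \in I, h \in H\}$, so that $|J|=|I||H|$, and put $\alpha(Mi+h)=\gamma(i)+\beta_h(Mi)$. For $R \in \mathcal R_0$ the claim follows by using \eqref{inner} for each $i$. For $R \in \mathcal R_1$ it follows by summing \eqref{outer} over $h$.
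\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Fix $r$ and $Y$, and take $n,\tau$ from the hypothesis. By compactness there are admissible pairs $(u_\lambda,y_\lambda)$, $1 \leq \lambda \leq L$, such that every $r$-colouring of the union $\mathcal V$ of their configurations makes one of these configurations monochromatic. Let $g_\lambda$ be as in \eqref{adm}, let $C_\lambda>0$ be the sum of the non-constant coefficients of $y_\lambda$, and put $Q=g_1\cdots g_L$. We make the following choices, in this order.
\begin{itemize}
\item We take $\eps>0$ with $\eps Q|\mathcal V|\log r<1/L$.
\item We apply Lemma \ref{compress}, with $V=\Z[t_1,\dots,t_n,s]$, to the polynomials $R(t_1+js,\dots,t_n+js)$ for $R \in \mathcal V$. This gives $J$ and $\alpha\colon J \to V$.
\item We take $M \in \N$ divisible by $Q^2$, by every $C_\lambda$, by the leading coefficient of $A$, and by all primes up to $L|J|\deg A$.
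\item We take $\mathbf a \in \Z^n$ congruent to $\tau$ modulo $M$.
\end{itemize}
Two further parameters remain: a multiple $d \in \N$ of $M$, and an integer $z$. For $j \in J$ write
$$ \mathbf t_j=\mathbf a+(Mz+jd)(1,\dots,1), \qquad G_{\lambda,j}(z)=A(y_\lambda(\mathbf t_j)). $$

We first arrange coprimality. Since $\mathbf t_j \equiv \tau \pmod M$, and $v_p(M)>v_p(g_\lambda)$ whenever $p$ divides $M$, condition \eqref{adm} shows that
\begin{equation}\label{split}
G_{\lambda,j}(z)=g_\lambda q_{\lambda,j} \text{ with } (q_{\lambda,j},M)=1, \qquad g_\lambda \mid u_\lambda(\mathbf t_j).
\end{equation}
The complex zeros of $G_{\lambda,j}$ are given by
$$ Mz=\frac{\xi-y_\lambda(\mathbf a)}{C_\lambda}-jd, \qquad A(\xi)=0. $$
Fix $d$ so large that $G_{\lambda,j}$ and $G_{\lambda',j'}$ have no common zero when $j \neq j'$. The ideal of $\Z[z]$ generated by any such pair contains a non-zero integer. So there is a finite set $S$ of primes, independent of $z$, that contains every common prime factor of $G_{\lambda,j}(z)$ and $G_{\lambda',j'}(z)$ for $j \neq j'$.

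If $p \in S$ does not divide $M$, then it divides none of the leading coefficients of the $G_{\lambda,j}$, and these polynomials have at most $L|J|\deg A<p$ zeros modulo $p$ altogether. Fix $z$ avoiding these zeros for all such $p$, and so large that all $y_\lambda(\mathbf t_j)$ exceed $Y$ and all $G_{\lambda,j}(z)$ are positive. Then
\begin{equation}\label{coprime}
(q_{\lambda,j},q_{\lambda',j'})=1 \quad \text{whenever } j \neq j'.
\end{equation}

Evaluate $\alpha(j)$ at $(t_1,\dots,t_n)=\mathbf a+Mz(1,\dots,1)$ and $s=d$, and round down to a multiple of $Q$; call the result $\alpha_j$. Rounding subtracts one of $Q$ possible integers, so the set
$$ B=\{\alpha_j+R(\mathbf t_j): j \in J,\ R \in \mathcal V\} $$
has at most $\eps Q|\mathcal V||J|$ elements.

Now choose labels $\lambda(j) \in \{1,\dots,L\}$ independently and uniformly for $j \in J$. A fixed $r$-colouring of $B$ induces, for each $j$, a colouring of $\mathcal V$ through the map $R \mapsto \alpha_j+R(\mathbf t_j)$. Hence the set
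$$ B_j=\{\alpha_j+u_{\lambda(j)}(\mathbf t_j)+P_i(y_{\lambda(j)}(\mathbf t_j)): 1 \leq i \leq m\} \subset B $$
is monochromatic with probability at least $1/L$, independently for different $j$. The probability that some $r$-colouring of $B$ leaves no $B_j$ monochromatic is therefore at most
$$ r^{|B|}\exp(-|J|/L)<1. $$
Fix labels for which every $r$-colouring of $B$ makes some $B_j$ monochromatic.

By \eqref{split} and \eqref{coprime}, the conditions
$$ Q \mid T, \qquad q_{\lambda(j),j} \mid T+\alpha_j+u_{\lambda(j)}(\mathbf t_j) \quad (j \in J) $$
define a residue class of integers $T$ modulo $D=Q\prod_{j \in J} q_{\lambda(j),j}$. Put $n_j=y_{\lambda(j)}(\mathbf t_j)$. For all large $T$ in this class, \eqref{split} shows that
$$ x_j(T)=\frac{T+\alpha_j+u_{\lambda(j)}(\mathbf t_j)}{A(n_j)} $$
is a natural number, and $T+B_j=\{F_i(x_j(T),n_j): 1 \leq i \leq m\}$. Given any $r$-colouring of $\N$, at least one of the sets $T+B_j$ is monochromatic. Each map $T \mapsto x_j(T)$ is injective and affine with slope at most one. Thus $(*)$ holds with $\mathcal Y=\{n_j: j \in J\}$ and $\delta=1/(D|J|)$.
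\end{proof}

\section{Applying the polynomial van der Waerden theorem}\label{vdw-sec}

The goal of this section is the following statement, in which we use the notation of Definition \ref{focus}.

\begin{proposition}\label{intfocus}
Suppose that \eqref{family} has a focus in $\Z^2$ at which either $a_i>a$ for all $i$, or $a=1$. Then $(*)$ holds.
\end{proposition}

Let us see why this gives case (ii) of Theorem \ref{main} when $m \geq 3$. If there is a focus in every $\Z_p^2$, the greatest common divisor of the $P_i-P_j$ is non-constant, so it has exactly one zero $y_0$. This zero is rational and lies in every $\Z_p$, hence is an integer. If $A(y_0) \neq 0$, then $(0,y_0)$ is a focus with all $a_i>a=0$. Otherwise $a=1$, and (F2) says that $x_0=-P_i'(y_0)/A'(y_0)$ for at least $m-1$ indices $i$. As $m \geq 3$, this determines $x_0$ as a rational number independent of $p$. So $x_0$ is an integer too, and the proposition applies.

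We use the following form of the theorem of Bergelson and Leibman \cite{bl}.

\begin{theorem}[Polynomial van der Waerden theorem]\label{pvdw}
Let $K$ be a free abelian group of finite rank, and let $\mathcal P \subset K[c]$ be a finite set of polynomials with zero constant term. For every finite colouring of $K$ there are $u \in K$ and $c \in \N$ such that $u$ and all the $u+\phi(c)$, $\phi \in \mathcal P$, have the same colour.
\end{theorem}

Recall that a subset of $K$ is \emph{thick} if it contains a translate of every finite set, and that $U$ is \emph{piecewise syndetic} if $U+\Phi$ is thick for some finite $\Phi$. If a finite union of sets is piecewise syndetic, then so is one of them. Theorem \ref{pvdw} has a standard consequence: if $U$ is piecewise syndetic, then so is
\begin{equation}\label{pws}
U^{(c)}=\{u \in U: u+\phi(c) \in U \text{ for all } \phi \in \mathcal P\}
\end{equation}
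for some $c \in \N$. Indeed, by compactness there are a finite set $\Omega$ and a bound $c_*$ such that any colouring of $\Omega$ with $|\Phi|$ colours contains a pattern as in the theorem with $c \leq c_*$. The $v$ with $v+\Omega \subset U+\Phi$ form a thick set, and each of them lies in $U^{(c)}+\Phi-\Omega$ for some $c \leq c_*$.

\begin{proof}[Proof of Proposition \ref{intfocus}]
Property $(*)$ is unaffected by translating $x$ and $y$, or by subtracting a common integer from the $F_i$. We may thus assume that the focus is $(0,0)$ and that all $P_i(0)=0$. Fix $r$, and let $D \geq a+1$ bound the degrees of the $P_i$. In each of the two cases we first find a finite list of pairs $(u,y)$, one of which has a monochromatic configuration under any $r$-colouring of the polynomial ring. We then choose $\tau$ making the whole list admissible, so that Proposition \ref{transfer} applies.

Large primes cause no trouble in the second step. For any finite list of linear polynomials $y$ of the permitted form and all sufficiently large $p$, we can choose $\tau_p$ with equal coordinates so that every $A(y(\tau_p))$ is a unit, because only boundedly many residues are excluded. It remains to find, for each of the other primes, a point $\tau_p$ at which every $A(y(\tau_p))$ is non-zero and divides the corresponding $u(\tau_p)$. In this proof, $O(1)$ terms may depend on the list and on $p$.

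Suppose first that all $P_i$ are divisible by $y^{a+1}$. Let $K \subset \Z[t]$ be spanned by $t^{a+1},\dots,t^D$. Theorem \ref{pvdw} and compactness give a suitable list of pairs $(u,ct)$ with $u \in K$. At $\tau_p=p^N$, for large $N$, the valuation of $A(c\tau_p)$ is $aN+O(1)$, while that of $u(\tau_p)$ is at least $(a+1)N$. This settles the first case.

Now suppose that $a=1$ and that $P_2,\dots,P_m$ are divisible by $y^2$. We use an iteration like that of Moreira \cite{moreira}. Put $\kappa=P_1'(0)$ and
$$ R_l(y)=P_l(y)-P_1(y)+\kappa y \qquad (2 \leq l \leq m), $$
so that $y^2$ divides each $R_l$. Let $K \subset \Z[t_1,\dots,t_r]$ be spanned by the monomials of total degree between $2$ and $D$, and let an $r$-colouring of the ring be given.

Start with $Y_0=0$ and a monochromatic piecewise syndetic set $U_0 \subset K$. Using \eqref{pws}, we successively choose, for $1 \leq j \leq r$, a polynomial $Y_j=Y_{j-1}+c_jt_j$ with $c_j \in \N$ and a piecewise syndetic set $U_j \subset K$ such that
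$$ U_j+R_l(Y_j-Y_i)-R_l(Y_{j-1}-Y_i) \subset U_{j-1} $$
for all $0 \leq i<j$ and $2 \leq l \leq m$. By passing to a subset at each stage, we also make $\kappa Y_j+U_j$ monochromatic. Telescoping gives
$$ U_j+R_l(Y_j-Y_i) \subset U_i. $$

There are $i<j$ for which $\kappa Y_i+U_i$ and $\kappa Y_j+U_j$ have the same colour. Take $v \in U_j$, and set $y=Y_j-Y_i$ and $u=\kappa Y_j+v-P_1(y)$. Then $u+P_1(y) \in \kappa Y_j+U_j$, while
$$ u+P_l(y)=\kappa Y_i+v+R_l(y) \in \kappa Y_i+U_i \qquad (l \geq 2). $$
So the configuration of $(u,y)$ is monochromatic. Note also that $u \in \kappa Y_i+K$.

By compactness, a finite list of pairs of this shape serves for all colourings. Let the $l$-th coordinate of $\tau_p$ be $p^{(3r-l)N}$, with $N$ large. Then
$$ v_p(A(y(\tau_p)))=(3r-j)N+O(1), \qquad v_p(u(\tau_p)) \geq (3r-i)N, $$
since every element of $K$ has valuation at least $4rN$ at $\tau_p$. As $i<j$, the claim follows.
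\end{proof}

\begin{remark}
The first case includes every family with $A(0) \neq 0$ and all $P_i(0)=0$. For example, every finite colouring of $\N$ contains arbitrarily long monochromatic arithmetic progressions whose first term is divisible by $y^2+1$, where $y$ is the common difference.
\end{remark}

\section{Constructing monochromatic pairs}\label{pair-sec}

It remains to prove case (i) of Theorem \ref{main}. Let $m=2$, and assume that there is a focus in every $\Z_p^2$. The polynomial $P=P_2-P_1$ is non-zero and has a zero, so its degree $k$ is positive. Our argument is a version of the spectral method of \cite{furst}, \cite{kmf}, applied to several residue classes at once. These classes come from the following local substitute for Heath-Brown's sets.

\begin{lemma}[Local cliques]\label{clique}
For each prime $p$ and each $N$ there are $z_{1,p},\dots,z_{N,p} \in \Z_p$ and $y_{ij,p} \in \Z_p$, for $1 \leq i<j \leq N$, such that $A(y_{ij,p})P'(y_{ij,p}) \neq 0$ and
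$$ P(y_{ij,p})=z_{j,p}-z_{i,p}, \qquad z_{i,p}-P_1(y_{ij,p}) \in A(y_{ij,p})\Z_p. $$
\end{lemma}

\begin{proof}
The map $(F_1,F_2)\colon \Z_p^2 \to \Z_p^2$ has Jacobian $A(y)P'(y)$. By the inverse function theorem, the image $E$ of the set where this does not vanish is open. We need $(z_{i,p},z_{j,p}) \in E$ for all $i<j$.

Let $(x_0,y_0)$ be a focus, with common value $u_0$, and suppose that $a_1>a$. For $y \neq y_0$ close to $y_0$, the number
$$ x=x_0-\frac{F_1(x_0,y)-u_0}{A(y)} $$
lies in $\Z_p$, and $(F_1,F_2)(x,y)=(u_0,u_0+P(y))$. Thus there are $z$ arbitrarily close to $u_0$ with $(u_0,z) \in E$. Choose $z_{N,p},z_{N-1,p},\dots,z_{1,p}$ in turn from among them. Since $E$ is open, each can be taken so close to $u_0$ that all the required pairs lie in $E$. If instead $a_2>a$, exchange the coordinates and reverse the order.
\end{proof}

Fix the number $r$ of colours. We use the following parameters:
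\begin{itemize}
\item We put $N=2r$.
\item We let $w$ be sufficiently large in terms of $r$ and the family, and write $\eta=w^{-1/(2k)}$. In particular $w$ exceeds the degrees of $A$ and $P$ and the absolute values of their leading coefficients.
\item We apply Lemma \ref{clique} to each $p \leq w$, and then put $W=\prod_{p \leq w}p^n$ with $n$ sufficiently large.
\item Lastly, $w'>w$ is an integer that will tend to infinity, and $q$ is the product of the primes in $(w,w']$.
\end{itemize}

Choose integers $z_i$ with $z_i \equiv z_{i,p} \pmod{p^n}$ for all $p \leq w$. For $i<j$, let $\mathcal E_{ij}$ be the set of natural numbers that lie in the ball
$$ y_{ij,p}+p^nP'(y_{ij,p})^{-1}\Z_p $$
for each $p \leq w$. This is an arithmetic progression whose difference has no prime factor above $w$. Write
$$ \Delta_{ij}(b)=\frac{P(b)-z_j+z_i}{W}. $$
As $n$ is large, Hensel's lemma shows that $\Delta_{ij}$ maps each of these balls bijectively onto $\Z_p$, multiplying all distances by the same factor. It therefore carries normalised Haar measure to Haar measure, and takes integer values on $\mathcal E_{ij}$. By continuity, we also have $A(b) \neq 0$ for $b \in \mathcal E_{ij}$, and the number $g(b)=\prod_{p \leq w}p^{v_p(A(b))}$ satisfies
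\begin{equation}\label{gb}
g(b) \mid W, \qquad g(b) \mid z_i-P_1(b).
\end{equation}

We need two classical facts on exponential sums. By Weyl's theorem, if a real polynomial $\phi$ has an irrational non-constant coefficient, then $e(\phi(c))$ has mean zero on every infinite arithmetic progression. By Hua's estimate \cite[Theorem 7.1]{vaughan}, if $\phi \in \Z[1/p][c]$ has degree at most $k$ and some non-constant coefficient is not an integer, then
\begin{equation}\label{hua}
\E_{c \in \N}\, e(\phi(c)) \ll p^{-1/(2k)}.
\end{equation}

\begin{lemma}\label{expsum}
For an integer $b$ and $h \in \N$, let $C_h(b)$ be the set of $c \in \N$ that are divisible by the largest divisor of $h!$ coprime to $q$, and satisfy $(A(b+c),q)=1$. For each real polynomial $\phi$ of degree at most $k$ with $\phi(0)=0$, the limit
$$ M_b(\phi)=\lim_{h \to \infty}\E_{c \in C_h(b)}\, e(\phi(c)) $$
exists. It equals $1$ if all coefficients of $\phi$ are rational with denominators coprime to $q$, and is $O(\eta)$ otherwise.
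\end{lemma}

\begin{proof}
The set $C_h(b)$ is a non-empty finite union of arithmetic progressions, so the mean vanishes if a coefficient is irrational. Otherwise write $\phi=\phi_0+\sum_{p \mid q}\phi_p$, where all terms have zero constant coefficient and degree at most $k$, the denominators of $\phi_0$ are coprime to $q$, and $\phi_p \in \Z[1/p][c]$. For large $h$, the polynomial $\phi_0$ is integer-valued on $C_h(b)$. By the Chinese remainder theorem the mean is then
$$ \prod_{p \mid q}\E_{c \in \N:\ p \nmid A(b+c)}\, e(\phi_p(c)). $$
A factor equals $1$ if $\phi_p$ has integer coefficients. Otherwise it is $O(\eta)$ by \eqref{hua}, since the restriction removes at most $\deg A$ classes modulo $p$.
\end{proof}

Define $\tau \in \Zh$ by $\tau_p=1$ for $p \mid q$ and $\tau_p=0$ for all other $p$. By Proposition \ref{transfer} it is enough to show that, for some $w'$, every $r$-colouring of $\Z[t]$ makes a $\tau$-admissible configuration monochromatic. Assume to the contrary that for every $w'$ there is a colouring $\chi$ with no such configuration.

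Let $\Lambda$ be the lattice with basis $W,t,\dots,t^k$, which we use to identify $\Lambda$ with $\Z^{k+1}$. For $R \in \Lambda$, let $f_i(R) \in \R^r$ be the standard basis vector indexed by the colour $\chi(z_i+R)$.

Suppose that $b \in \mathcal E_{ij}$, that $A(b)$ has no prime factor above $w'$, and that $c \in \N$ satisfies $(A(b+c),q)=1$. For any $R \in \Lambda$, the pair
$$ y=b+ct, \qquad u=z_i+R-P_1(y) $$
is $\tau$-admissible with $g=g(b)$, by \eqref{gb}. Its configuration consists of $z_i+R$ and $z_i+R+P(y)$. Therefore
\begin{equation}\label{orth}
\langle f_i(R), f_j(R+P(b+ct)-z_j+z_i)\rangle=0 \quad \text{for all } R \in \Lambda.
\end{equation}
The shift appearing here has coordinates $(\Delta_{ij}(b),D_1(b)c,\dots,D_k(b)c^k)$, where $D_l=P^{(l)}/l!$.

Choose a sequence of cubes in $\Lambda$, with side lengths tending to infinity, along which all the correlations of the $f_i$ converge. By the Herglotz--Bochner theorem and polarisation, there are complex measures $\sigma_{ij}$ on $(\R/\Z)^{k+1}$, for $1 \leq i,j \leq N$, such that
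$$ \lim \E_R \langle f_i(R),f_j(R+v)\rangle=\int e(\theta\cdot v)\,d\sigma_{ij}(\theta) \qquad (v \in \Lambda). $$
The $\sigma_{ii}$ are probability measures, each $\sigma_{ij}$ has total variation at most $1$, and $\sigma_{ji}=\overline{\sigma_{ij}}$. The sum $\sigma=\sum_{i,j}\sigma_{ij}$ is the positive measure attached in the same way to $f=f_1+\dots+f_N$.

Any average of values of $f$ has coordinate sum $N$, and hence squared length at least $N^2/r=2N$. It follows that $\int|\E_{v \in \Omega}e(\theta\cdot v)|^2\,d\sigma \geq 2N$ for every cube $\Omega$. Letting $\Omega$ grow, we obtain
\begin{equation}\label{atom}
\sigma(\{0\}) \geq 2N.
\end{equation}
The diagonal terms contribute at most $N$ to this. We shall use \eqref{orth} to show that the other terms cannot make up the difference.

Let $\Theta$ be the set of $\theta=(\theta_0,\dots,\theta_k)$ for which $\theta_1,\dots,\theta_k$ are rational with denominators coprime to $q$. Let $\mathcal E_{ij}(L)$ consist of the first $L$ elements of $\mathcal E_{ij}$.

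\begin{proposition}[Averaging out the large primes]\label{large}
If $i<j$, $L \geq w$, and $w'$ is sufficiently large in terms of $L$ and the earlier parameters, then
$$ \int_\Theta \E_{b \in \mathcal E_{ij}(L)}\,e(\theta_0\Delta_{ij}(b))\,d\sigma_{ij}(\theta) \ll \eta. $$
\end{proposition}

\begin{proof}
For large $w'$, no $A(b)$ with $b \in \mathcal E_{ij}(L)$ has a prime factor above $w'$. Average \eqref{orth} over $R$, then over $c \in C_h(b)$, and let $h \to \infty$. Dominated convergence gives
\begin{equation}\label{zero}
\int \E_{b \in \mathcal E_{ij}(L)}\,e(\theta_0\Delta_{ij}(b))\,M_b(\phi_{\theta,b})\,d\sigma_{ij}(\theta)=0,
\end{equation}
where $\phi_{\theta,b}(c)=\sum_{l=1}^k\theta_lD_l(b)c^l$. On $\Theta$ we have $M_b(\phi_{\theta,b})=1$.

If $\theta \notin \Theta$, then some $\theta_l$ with $l \geq 1$ is either irrational or has a prime $p \mid q$ in its denominator. The same is true of $\theta_lD_l(b)$, unless $D_l(b)=0$ in the first case, or $p \mid D_l(b)$ in the second. The leading coefficient of $D_l$ is non-zero and has no prime factor above $w$, and the difference of $\mathcal E_{ij}$ is coprime to $q$. So at most $k(L/w+1) \leq 2kL/w$ elements of $\mathcal E_{ij}(L)$ are exceptional. For all the others, Lemma \ref{expsum} gives $M_b(\phi_{\theta,b}) \ll \eta$. Thus the integrand in \eqref{zero} is $O(\eta)$ off $\Theta$, and the claim follows.
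\end{proof}

Restrict each $\sigma_{ij}$ to $\Theta$ and push it forward under $\theta \mapsto \theta_0$. Along a subsequence of $w' \to \infty$, the resulting measures converge weakly to measures $\nu_{ij}$ on $\R/\Z$. These have total variation at most $1$ and satisfy $\nu_{ji}=\overline{\nu_{ij}}$. Since $0 \in \Theta$, and the mass of a closed set cannot drop under weak limits of positive measures, \eqref{atom} gives
\begin{equation}\label{atom2}
\sum_{i,j}\nu_{ij}(\{0\}) \geq 2N.
\end{equation}
Passing to the limit in Proposition \ref{large}, first in $w'$ and then in $L$, we get
\begin{equation}\label{final}
\int_{\R/\Z} \mu_{ij}(\theta_0)\,d\nu_{ij}(\theta_0) \ll \eta, \qquad \mu_{ij}(\theta_0)=\E_{b \in \mathcal E_{ij}}\,e(\theta_0\Delta_{ij}(b)),
\end{equation}
for $i<j$.

Clearly $\mu_{ij}(0)=1$, and $\mu_{ij}$ vanishes at irrational points by Weyl's theorem. At a non-zero rational point, $\mu_{ij}$ factorises over the primes in the denominator. The factor at a prime $p \leq w$ is zero, because $\Delta_{ij}(b)$ is equidistributed in $\Z_p$. The factor at a prime $p>w$ is $O(\eta)$ by \eqref{hua}, because $W$ and the leading coefficient of $P$ are units at $p$. Hence $\mu_{ij}=1_{\{0\}}+O(\eta)$, and \eqref{final} yields $\nu_{ij}(\{0\}) \ll \eta$ for all $i \neq j$.

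Inserting this into \eqref{atom2} gives
$$ 2N \leq N+O(N^2\eta), $$
which is false when $w$ is large in terms of $N$. This proves case (i), and completes the proof of Theorem \ref{main}.

\begin{remark}
The argument gives no useful lower bound for the density in Corollary \ref{cor}. It does show that there is a bound depending only on $k$, $h$, and the number of colours. It also shows that the invariance $\chi(nd^k)=\chi(n)$ is needed only for finitely many $d$, all of which may be taken larger than any prescribed number.
\end{remark}

\end{document}
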